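# A pigeonhole proof of the Elder–Kambites–Ostheimer theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elder, Kambites and Ostheimer proved that the word problem of a finitely generated group is accepted by a blind $n$-counter automaton if and only if the group is virtually free abelian of rank at most $n$. Their proof uses Gromov's polynomial growth theorem. A later proof by Yuyama uses Higman's lemma and B. H. Neumann's covering lemma. We give a one-page proof of the hard direction whose only tool is the pigeonhole principle. It also shows that an automaton with $s$ states yields an abelian subgroup of index at most $s$, which is best possible.

## 1. Introduction

### Definitions

Throughout, $H$ is a finitely generated group, $X$ is a finite alphabet, and $u\mapsto\bar u$ is a surjective monoid homomorphism $X^*\to H$. We call $\bar u$ the *value* of $u$. The *word problem* of $H$ is the set of words of value $1$. All our arguments apply to every such choice of generators.

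Let $G$ be a group. A *$G$-automaton* is a finite directed graph, whose vertices are called *states*, with an initial state and a set of final states. Each edge has a *weight* in $G$ and *reads* either a letter of $X$ or the empty word. (Edges reading longer words can be subdivided, so they add no power.)

A path reads the concatenation of the words on its edges, and its weight is the product of their weights. A path is *accepting* if it runs from the initial state to a final state and its weight is the identity. The automaton *accepts* the set of words read by accepting paths. No determinism is assumed. A *blind $n$-counter automaton*, in the sense of Greibach [4], is a $\mathbb Z^n$-automaton.

We reprove both main theorems of [2], which are numbered 1 and 4 there.

**Theorem 1** (Elder, Kambites and Ostheimer).

**(a)** *The word problem of $H$ is accepted by a blind $n$-counter automaton if and only if $H$ is virtually free abelian of rank at most $n$.*

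**(b)** *Let $G$ be virtually abelian. The word problem of $H$ is accepted by a $G$-automaton if and only if some finite index subgroup of $H$ embeds in $G$.*

### Previous proofs

The "if" directions are easy and are due to Elston and Ostheimer [3].

For the converse, the original proof [2] bounds the smallest elements of intersections of semilinear sets and deduces that $H$ has polynomial growth. By Gromov's theorem, $H$ is virtually nilpotent. The structure theory of nilpotent groups and an interchange lemma of Mitrana and Stiebe [6] then show that $H$ is virtually abelian.

Elementary proofs of special cases were given by Cleary, Elder and Ostheimer [1] for free abelian $H$, and by Holt, Owens and Thomas [5] for one counter, which need not be blind.

The simplest previous proof of the full theorem that I know of is Yuyama's [7], which avoids Gromov's theorem. It has four stages.

1. Accepting paths are ordered by the scattered subword relation. By Higman's lemma, only finitely many are minimal.
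2. For each minimal accepting path and each state, a set of "pumpable" loops is defined. Three lemmas show that this set is a monoid, that it is downward closed, and that subpaths of its elements can be completed to elements with boundedly many edges.
3. Each monoid induces a homomorphism from a subgroup of $G$ onto a subgroup of $H$.
4. Finitely many two-sided translates of these subgroups cover $H$. By Neumann's lemma, one of the subgroups has finite index.

### What is new

The contribution of this paper is a short direct proof of the following statement, from which Theorem 1 follows routinely.

**Theorem 2.** *Let $G$ be abelian, and suppose that the word problem of $H$ is accepted by a $G$-automaton with $s$ states. Then there is a homomorphism from a finitely generated subgroup of $G$ onto a subgroup of $H$ of index at most $s$.*

We run the automaton on the powers of a single word $w$. By the pigeonhole principle, one path reading $w$ is repeated arbitrarily often. The loops of that one path give explicit generators for the subgroup and define the homomorphism. The proof needs no growth estimates, semilinear sets, well-quasi-orders, monoids of pumpable loops or covering lemma, and it quotes no outside result.

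Without the bound on the index, the conclusion of Theorem 2 is Yuyama's formulation of the theorem. The bound appears to be new, as does the resulting exact formula for the number of states (Corollary 4).

Several devices are borrowed. Rearranging a path without changing its weight underlies the interchange lemma of [6]. Turning a linear relation among loop weights into an accepting path is done in [1]. Powers of words of value $1$ are used in [7], as is the trick of deleting a loop from one copy of a path while doubling it in another.

## 2. Proof of Theorem 2

Write $G$ additively. For a path $\pi$, let $g(\pi)\in G$ be its weight, and let its *value* $\bar\pi\in H$ be the value of the word it reads. By hypothesis, every accepting path has value $1$. A *loop* is a path that ends where it starts. A loop is *silent* if it has at least one edge and reads the empty word.

Fix a word $w$ of value $1$ such that

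$$\text{every word of length at most } s \text{ has the same value as some prefix of } w. \tag{$*$}$$

For example, concatenate the words $uu'$ over all $u$ of length at most $s$, where $u'$ is a word of value $\bar u^{-1}$. Call a path that reads $w$ a *block*. Every block has value $1$.

### Step 1: a repeated block

*There is a block $\rho$ such that, for every $m$, some accepting path is a concatenation of blocks at least $m$ of which equal $\rho$.*

Let $N>s$. Take an accepting path that reads $w^N$, and cut it into $N$ blocks. For each state on the path, mark one block that visits it. At most $s$ blocks are marked.

If an unmarked block contains a silent loop, cut the loop out and splice it into a marked block that visits the loop's starting state. Each block still reads $w$, and the path is still accepting because $G$ is abelian. Marked blocks only grow and unmarked blocks only shrink, so we can repeat this until no unmarked block contains a silent loop.

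In a block with no silent loop, at most $s-1$ consecutive edges read the empty word, so there are fewer than $s(|w|+1)$ edges in all. Such blocks therefore form a finite set $B$, independent of $N$. Some member of $B$ occurs at least $(N-s)/|B|$ times among our $N$ blocks. Since $B$ is finite, one member $\rho$ does so for infinitely many $N$.

### Step 2: the homomorphism

Let $R$ be the subgroup of $G\times H$ generated by the finitely many pairs

$$\bigl(g(\beta),\ \bar\alpha\,\bar\beta\,\bar\alpha^{-1}\bigr),\qquad\text{where } \rho=\alpha\beta\gamma \text{ and } \beta \text{ is a loop.}$$

Here $\alpha$, $\beta$ and $\gamma$ may be empty. Let $L\le G$ and $K\le H$ be the two projections of $R$.

*The group $R$ is the graph of a homomorphism from $L$ onto $K$.*

It suffices to show that $(0,h)\in R$ implies $h=1$. For $\rho=\alpha\beta\gamma$ as above we have $\bar\gamma=\bar\beta^{-1}\bar\alpha^{-1}$, because $\bar\rho=1$. Doubling or deleting the loop $\beta$ therefore gives

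$$
\begin{aligned}
g(\alpha\beta\beta\gamma)-g(\rho)&=g(\beta), &\qquad \overline{\alpha\beta\beta\gamma}&=\bar\alpha\,\bar\beta\,\bar\alpha^{-1},\\
g(\alpha\gamma)-g(\rho)&=-g(\beta), & \overline{\alpha\gamma}&=\bar\alpha\,\bar\beta^{-1}\bar\alpha^{-1}.
\end{aligned}
$$

So each generator of $R$, and the inverse of each generator, has the form $(g(\sigma)-g(\rho),\bar\sigma)$ for a path $\sigma$ with the same start and end as $\rho$. Hence, if $(0,h)\in R$, there are such paths $\sigma_1,\dots,\sigma_m$ with

$$\sum_{i=1}^m\bigl(g(\sigma_i)-g(\rho)\bigr)=0\qquad\text{and}\qquad\bar\sigma_1\cdots\bar\sigma_m=h.$$

Take the accepting path given by Step 1 for this $m$. Replace $m$ of its blocks equal to $\rho$, from left to right, by $\sigma_1,\dots,\sigma_m$. By the first equation the new path is accepting, so it has value $1$. By the second equation it has value $h$, since the untouched blocks have value $1$. Thus $h=1$.

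### Step 3: the index

*The subgroup $K$ has index at most $s$ in $H$.*

Suppose that two initial segments $\alpha$ and $\alpha\beta$ of $\rho$ end at the same state. Then $\beta$ is a loop, so $\bar\alpha\bar\beta\bar\alpha^{-1}\in K$, that is, $K\overline{\alpha\beta}=K\bar\alpha$. The coset $K\bar\alpha$ thus depends only on the state at which $\alpha$ ends. Every prefix of $w$ is read by an initial segment of $\rho$, so $(*)$ gives

$$\bigl|\{K\bar u : u\in X^*,\ |u|\le s\}\bigr|\le s. \tag{$**$}$$

Now take any right coset of $K$, and let $u$ be a shortest word whose value lies in it. Distinct prefixes of $u$ give distinct right cosets, since otherwise we could delete the letters between them and shorten $u$. If $|u|\ge s$, the prefixes of lengths $0,1,\dots,s$ would contradict $(**)$. So $|u|<s$, and every right coset is counted in $(**)$. ∎

## 3. Proof of Theorem 1

We need only the standard coset construction (compare [3]), which we include for completeness. In this section groups are written multiplicatively.

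**Lemma 3.** *Let $P$ be a subgroup of finite index $d$ in a group $G$. A language accepted by a $G$-automaton with $s$ states is accepted by a $P$-automaton with $sd$ states. In particular, if $K\le H$ has finite index $d$, then the word problem of $H$ is accepted by a $K$-automaton with $d$ states.*

*Proof.* Let $T$ be a set of right coset representatives for $P$, with $1\in T$. The new states are the pairs $(q,t)$, where $q$ is an old state and $t\in T$. For each old edge $p\to q$ of weight $a$ and each $t\in T$, let $t'\in T$ represent $Pta$. Draw an edge $(p,t)\to(q,t')$ of weight $ta(t')^{-1}\in P$ that reads the same word. The initial state is $(q_0,1)$, where $q_0$ is the old initial state. The final states are the $(q,1)$ with $q$ final.

Paths from $q_0$ correspond bijectively to paths from $(q_0,1)$, and corresponding paths read the same word. A path to $q$ of weight $a$ corresponds to a path to $(q,t)$ of weight $at^{-1}$, where $t$ represents $Pa$. So one path is accepting exactly when the other is.

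For the last statement, apply this construction to the one-state $H$-automaton that has, for each $x\in X$, an edge of weight $\bar x$ reading $x$. ∎

*Proof of Theorem 1.* We prove (b). If a finite index subgroup $K$ of $H$ embeds in $G$, then the $K$-automaton of Lemma 3 can be regarded as a $G$-automaton.

Conversely, suppose that a $G$-automaton accepts the word problem of $H$. By Lemma 3 we may replace $G$ by an abelian subgroup of finite index. Theorem 2 then gives a surjection $\varphi\colon L\to K$, where $L\le G$ is finitely generated and $K$ has finite index in $H$. Being finitely generated and abelian, $K$ has a free abelian subgroup $F$ of finite index. Lifting a basis of $F$ to $L$ defines a homomorphism $\psi\colon F\to L$ with $\varphi\circ\psi=\mathrm{id}_F$. So $F$ embeds in $G$, and it has finite index in $H$.

Part (a) is the case $G=\mathbb Z^n$, because the groups that embed in $\mathbb Z^n$ are exactly the free abelian groups of rank at most $n$. ∎

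## 4. The exact number of states

The bound in Theorem 2 is attained for every group covered by Theorem 1(a). Recall that each edge reads at most one letter.

**Corollary 4.** *Let $H$ be virtually free abelian of rank at most $n$. The least number of states of a blind $n$-counter automaton accepting the word problem of $H$ equals the least index of an abelian subgroup of $H$ generated by at most $n$ elements. In particular, it does not depend on the choice of generators for $H$.*

*Proof.* Subgroups of $\mathbb Z^n$ are generated by at most $n$ elements. So by Theorem 2, an automaton with $s$ states yields an abelian subgroup of index at most $s$ generated by at most $n$ elements.

Conversely, let $K\le H$ be abelian, of finite index $d$, and generated by at most $n$ elements. Choose a surjective homomorphism $\varphi\colon\mathbb Z^n\to K$. Take the $d$-state $K$-automaton of Lemma 3 and replace each weight by a preimage under $\varphi$. For each vector $v$ in a basis of $\ker\varphi$, add two edges from the initial state to itself, of weights $v$ and $-v$, that read the empty word.

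Deleting the added edges from an accepting path of the new automaton gives an accepting path of the old one. In the other direction, an accepting path of the old automaton now has weight in $\ker\varphi$, and this weight can be cancelled by first traversing added edges. Hence the new automaton, which has $d$ states, accepts the word problem of $H$. ∎

## References

[1] S. Cleary, M. Elder and G. Ostheimer, *The word problem distinguishes counter languages*, arXiv:math/0606415 (2006).

[2] M. Elder, M. Kambites and G. Ostheimer, *On groups and counter automata*, Internat. J. Algebra Comput. 18 (2008), 1345–1364; arXiv:math/0611188.

[3] G. Z. Elston and G. Ostheimer, *On groups whose word problem is solved by a counter automaton*, Theoret. Comput. Sci. 320 (2004), 175–185.

[4] S. A. Greibach, *Remarks on blind and partially blind one-way multicounter machines*, Theoret. Comput. Sci. 7 (1978), 311–324.

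[5] D. F. Holt, M. D. Owens and R. M. Thomas, *Groups and semigroups with a one-counter word problem*, J. Aust. Math. Soc. 85 (2008), 197–209.

[6] V. Mitrana and R. Stiebe, *The accepting power of finite automata over groups*, in *New Trends in Formal Languages*, Lecture Notes in Comput. Sci. 1218, Springer, 1997, 39–48.

[7] T. Yuyama, *More on groups and counter automata*, arXiv:2210.16879 (2022).
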